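# The Migration Factor of Online Makespan Scheduling: Tight in the Worst Case, Polynomial When Amortized

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jobs arrive one by one and are scheduled on identical machines. When a job of size $p$ arrives, earlier jobs of total size $\beta p$ may be moved. We show that a $(1+\varepsilon)$-approximate schedule can be maintained with $\beta=2^{O(1/\varepsilon)}$. This improves the bound $2^{O(\varepsilon^{-1}\log^2(1/\varepsilon))}$ of Sanders, Sivadasan and Skutella (2004) and matches a recent $2^{\Omega(1/\varepsilon)}$ lower bound. We also show that if unused migration may be saved for later, then a factor polynomial in $1/\varepsilon$ suffices.

## 1. Introduction

There are $m$ identical machines, and jobs of sizes $p_1,p_2,\dots>0$ arrive online. Jobs do not depart. An algorithm is *$(1+\varepsilon)$-competitive* if after every arrival its makespan is at most $(1+\varepsilon)\mathrm{OPT}$, where OPT is the optimal makespan of the jobs seen so far.

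Let $M_t$ be the total size of the earlier jobs that change machine when job $t$ arrives. The algorithm has *migration factor* $\beta$ if $M_t\le\beta p_t$ for all $t$. It has *amortized migration factor* $\beta$ if $\sum_{i\le t}M_i\le\beta\sum_{i\le t}p_i$ for all $t$. In both cases $\beta$ must be independent of $m$.

### Previous results

- Sanders, Sivadasan and Skutella [9] introduced the migration factor and achieved ratio $1+\varepsilon$ with $\beta=2^{O(\varepsilon^{-1}\log^2(1/\varepsilon))}$.
- Skutella and Verschae [10] obtained an amortized factor of the same form, also allowing departures.
- Gálvez, Soto and Verschae [6] described the existence of a polynomial migration factor as a major open problem.
- Deppert, Fischer and Mathwieser [5] recently answered that question negatively: every $(1+\varepsilon)$-competitive algorithm has (non-amortized) migration factor $2^{\Omega(1/\varepsilon)}$.

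To my knowledge, the bound of [9] was the best stated upper bound in both models, even without departures. This left open the correct exponent in the worst case, and whether a polynomial factor is possible with amortization.

### New results

Throughout, $0<\varepsilon\le 1/2$.

**Theorem 1.** *There is a deterministic $(1+\varepsilon)$-competitive algorithm with migration factor $2^{O(1/\varepsilon)}$.*

Together with [5], this shows that the optimal migration factor is $2^{\Theta(1/\varepsilon)}$.

**Theorem 2.** *There is a deterministic $(1+\varepsilon)$-competitive algorithm with amortized migration factor $O(\varepsilon^{-4}\log^5(1/\varepsilon))$.*

Thus the two models are exponentially far apart. Neither proof uses [5]. Both algorithms run in polynomial time for fixed $\varepsilon$. I have not optimized the dependence of the running time on $\varepsilon$, or the very large absolute constant in Theorem 1.

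### Approach

We start from two ideas that Berndt, Brinkop, Jansen, Mnich and Stamm [2], building on [3], used for offline scheduling. The first is that determinants of a configuration matrix should be bounded through the 1-norms of its columns. The second is that groups of jobs can be placed in *virtual machines*, which are then scheduled like single jobs.

Rounding leaves $\Theta(\varepsilon^{-1}\log(1/\varepsilon))$ job sizes, so a determinant bound exponential in the number of sizes is too weak. Our main new step removes most of the rows. Machine types that occur often in a solution can absorb certain exchanges of jobs, in the spirit of the absorbing method [8]. Modulo these exchanges, the $\ell$-th dyadic range of sizes needs only $O(\varepsilon^{-1}\ell^{-3})$ rows. A weighted column-norm bound then gives determinants $2^{O(1/\varepsilon)}$.

Theorem 2 is proved separately in Section 6, by reserving space for future jobs.

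**Notation.** Let $B=2^b$ be the least power of two with $B\ge 8/\varepsilon$, so $B\ge16$. Unit vectors are written $e_s$. All implied constants are absolute.

## 2. Two facts from linear algebra

**Lemma 3 (weighted column norms).** *Let $M$ be a matrix with at most $d$ rows, let row $i$ have weight $w_i\ge1$, and let $K\ge1$. If $\sum_i|M_{ij}|/w_i\le K$ for every column $j$, then every subdeterminant of $M$ has absolute value at most $K^d\prod_iw_i$.*

*Proof.* In a square submatrix, divide each row by its weight. Each column now has Euclidean norm at most $K$. Apply Hadamard's inequality and multiply the weights back in. ∎

**Lemma 4.** *Let $[X\ Y]$ be an integer matrix with at most $d$ rows whose subdeterminants have absolute value at most $\Delta$, where $\Delta\ge1$. Then one of the following holds.*

*(A) There are integer vectors $\xi\ge0$ and $\zeta$ with $\xi\neq0$, $X\xi=Y\zeta$ and $\|\xi\|_1+\|\zeta\|_1\le(d+1)\Delta$.*

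*(B) There is a real vector $\pi$ with $\pi^\top X\ge\mathbf 1^\top$, $\pi^\top Y=0$ and $\|\pi\|_\infty\le d\Delta$.*

*Proof.* Suppose the system $\pi^\top X\ge\mathbf 1^\top$, $\pi^\top Y=0$ is feasible. A minimal face of this polyhedron is the solution set of linearly independent tight constraints, whose right-hand sides are 0 or 1. Choose a maximal nonsingular square submatrix of these constraints and set the other coordinates of $\pi$ to zero. Cramer's rule gives (B).

Otherwise, Farkas' lemma gives a real solution of $X\xi=Y\zeta$, $\mathbf 1^\top\xi=1$, $\xi\ge0$. Take one of minimal support. The columns of this system in the support are linearly independent, since otherwise we could move along a dependence until the first coordinate vanishes. So there are at most $d+1$ of them, and the corresponding columns of $[X\ {-Y}]$ have a one-dimensional kernel. By Cramer's rule, this kernel is spanned by an integer vector with entries of absolute value at most $\Delta$. This vector or its negative gives (A). ∎

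## 3. Rounding, slots and compression

For $0\le\ell<b$, let $u_\ell=2^{-\ell}/(2B)$ and

$$S_\ell=\{a u_\ell: a=B+1,\dots,2B\}\subseteq(2^{-\ell-1},2^{-\ell}].$$

We call $\ell$ a *scale* and put $S=\bigcup_\ell S_\ell$. For $p\in(1/B,1]$, let $\operatorname{rd}(p)$ be the least element of $S$ that is at least $p$. Then

$$p\le\operatorname{rd}(p)<(1+1/B)p.$$

A *bundle* is a vector $C\in\mathbb Z_{\ge0}^S$, viewed as a multiset of jobs. Its volume is $\operatorname{vol}(C)=\sum_s sC_s$, and $C^\ell$ denotes its restriction to $S_\ell$.

A bundle of volume at most 3 contains at most $3B$ jobs. The number $\tau$ of such bundles satisfies

$$\tau\le\sum_{C}e^{B(3-\operatorname{vol}(C))}=e^{3B}\prod_{s\in S}\frac1{1-e^{-Bs}}\le e^{3B}\exp\Big(2B\sum_{j\ge0}e^{-2^j}\Big)\le e^{5B}.\tag{1}$$

Here we used $(1-z)^{-1}\le e^{2z}$ for $0\le z\le1/2$, and $Bs>2^{b-\ell-1}$ for $s\in S_\ell$.

### 3.1 Slots

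Let $\ell_0=30^6$. A scale $\ell$ is *deep* if $\ell\ge\ell_0$, and *shallow* otherwise. Define

$$N_\ell=30030^{\lfloor\ell/30\rfloor},\qquad N=N_b.$$

Since $30030=2\cdot3\cdot5\cdot7\cdot11\cdot13<2^{15}$, we have $N_\ell\le2^{\ell/2}$. Each $N_\ell$ with $\ell<b$ divides $N$, and $N\le B$.

For deep $\ell$, the number $N_\ell$ has at least $(\ell/30)^6\ge\ell^5$ divisors. For deep $\ell$ we also have

$$e^{-\ell}\le\ell^{-3},\qquad \ell^{12}\le2^{\ell/2},\qquad \ell^3\le B.$$

**Lemma 5.** *For each deep scale $\ell$ there is a set $H_\ell\subseteq S$ with $|H_\ell|\le5B/\ell^3$ such that, for every $s\in S_\ell$:*

*(i) some $h\in H_\ell$ satisfies $s\le h\le s+\ell^3u_\ell$;*

*(ii) some $h\in H_\ell$ and some divisor $q$ of $N_\ell$ satisfy $qs\le h\le(1+1/B)qs$.*

*Proof.* For (i), take every $\ell^3$-th element of $S_\ell$, starting with the largest. This uses at most $2B/\ell^3$ elements.

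For (ii), fix $s$ and consider the numbers $\operatorname{rd}(qs)$ for $q\mid N_\ell$. They are defined because $1/B<qs\le2^{-\ell/2}$. They lie in $S_0\cup\dots\cup S_\ell$, which has at most $2\ell B$ elements. They are distinct, because $q<q'\le B$ implies $\operatorname{rd}(qs)<(1+1/B)qs\le q's$.

Select each element of $S_0\cup\dots\cup S_\ell$ independently with probability $\ell^{-4}$. For a given $s$, the probability that no $\operatorname{rd}(qs)$ is selected is at most $(1-\ell^{-4})^{\ell^5}\le e^{-\ell}$. In that event add $s$ itself and use $q=1$. The expected number of selected and added elements is at most $3B/\ell^3$, so some outcome meets this bound. ∎

Fix these sets $H_\ell$. An *$\ell$-slot* is a virtual machine of size $h\in H_\ell$. Its *content* may be any bundle $qe_s$ with $s\in S_\ell$, $q\mid N_\ell$ and $qs\le h$.

For a bundle $C$ and a deep scale $\ell$, let $\sigma_\ell(C)$ be the least total size of a multiset of $\ell$-slots whose contents sum to $C^\ell$. This is finite by Lemma 5(i). Also put

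$$\nu_\ell(C)=\Big(1+\frac1B\Big)\operatorname{vol}(C^\ell)+\frac1{B\ell^2},$$

and define the *charge* of $C$ as

$$\chi(C)=\sum_{\ell\text{ shallow}}\operatorname{vol}(C^\ell)+\sum_{\ell\text{ deep}}\min\{\sigma_\ell(C),\nu_\ell(C)\}.$$

Call $C$ *admissible* if $\chi(C)\le1+4/B$. Since $\operatorname{vol}(C)\le\chi(C)\le(1+1/B)\operatorname{vol}(C)+1/B$,

$$\operatorname{vol}(C)\le1+1/B\ \Longrightarrow\ C\text{ is admissible}\ \Longrightarrow\ \operatorname{vol}(C)\le1+4/B.\tag{2}$$

The next lemma shows that every deep size in an admissible bundle takes part in an exchange that preserves admissibility. In particular, errors do not accumulate when exchanges are repeated.

**Lemma 6 (exchanges).** *Let $C$ be admissible, let $\ell$ be deep, and let $s\in S_\ell$ occur in $C$. Then at least one of the following holds.*

*(a) There are $h\in H_\ell$ and a content $qe_s\le C$ of an $\ell$-slot of size $h$ such that $C-qe_s+g$ is admissible for every content $g$ of an $\ell$-slot of size $h$.*

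*(b) At least $\ell^7$ sizes $r\in S_\ell\setminus\{s\}$ occur in $C$. For each such $r$, the bundle $C-e_s-e_r+e_{s'}+e_{r'}$ is admissible whenever $s',r'\in S_\ell$ and $s'+r'=s+r$.*

*Proof.* Suppose $\sigma_\ell(C)\le\nu_\ell(C)$. In a family of slots attaining $\sigma_\ell(C)$, choose a slot that contains $s$. Replacing its content does not increase $\sigma_\ell$ and does not affect other scales. So the charge does not increase, which gives (a).

Now suppose $\nu_\ell(C)<\sigma_\ell(C)$. The exchanges in (b) preserve $\nu_\ell$, so they do not increase the charge. It remains to show that more than $\ell^7$ sizes of $S_\ell$ occur in $C$.

Assume that at most $\ell^7$ occur. For each of them, fill as many slots as possible with groups of $q$ equal jobs, as in Lemma 5(ii). Fewer than $N_\ell$ jobs of each size remain. Put each remaining job in its own slot using Lemma 5(i). This shows

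$$\sigma_\ell(C)\le\Big(1+\frac1B\Big)\operatorname{vol}(C^\ell)+\ell^7\cdot N_\ell\cdot\ell^3u_\ell.$$

The last term is at most $\ell^{10}2^{-\ell/2}/B\le1/(B\ell^2)$. Hence $\sigma_\ell(C)\le\nu_\ell(C)$, a contradiction. ∎

### 3.2 Compression to $O(B)$ rows

**Lemma 7 (compression).** *There is an absolute integer constant $c_1$ with the following property. Let $\mathcal P$ be any set of admissible bundles, and let $A\subseteq S$ be the set of sizes occurring in them. Then there is an integer matrix $\Phi$, with columns indexed by $A$ and with row weights $w_i\ge1$, such that:*

1. *$\Phi$ has at most $c_1B$ rows, and $\prod_iw_i\le2^{c_1B}$.*
2. *For every $s\in A$, we have $\sum_i|\Phi_{is}|/w_i\le4s$ and $\sum_i|\Phi_{is}|\le B$.*
3. *If $v\in N\mathbb Z^A$ and $\Phi v=0$, then $v=\sum_{j=1}^k(C'_j-C_j)$, where $k\le\|v\|_1$, each $C_j$ is in $\mathcal P$, and each $C'_j$ is admissible.*

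*Proof.* For every $s\in A$ of deep scale, fix a *host* $C[s]\in\mathcal P$ in which $s$ occurs. Say that $s$ is of *kind (a)* if Lemma 6(a) holds for $s$ and its host. Otherwise $s$ is of *kind (b)*.

**Base sizes.** Fix a deep scale $\ell$. Choose random sets $R_\ell\subseteq A\cap S_\ell$ and $Z_\ell\subseteq S_\ell+S_\ell$, including each element independently with probability $\ell^{-3}$. Note that $|S_\ell+S_\ell|<2B$, because $S_\ell$ is an arithmetic progression.

A *partner* of a size $s\in S_\ell$ of kind (b) is a size $r\ne s$ that occurs in $C[s]$ and satisfies $r\in R_\ell$ and $s+r\in Z_\ell$. There are at least $\ell^7$ candidates $r$. Each is a partner with probability $\ell^{-6}$, independently of the others. So $s$ has no partner with probability at most $e^{-\ell}$.

Add all sizes of kind (b) without a partner to $R_\ell$. The expectation of $|R_\ell|+|Z_\ell|$ is then at most $4B/\ell^3$. Fix an outcome that meets this bound.

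The *base sizes* are the elements of the sets $R_\ell$ together with the sizes in $A$ of shallow scale.

**Gadgets and labels.** Give each non-base size $s\in A\cap S_\ell$ a *gadget* $g_s\le C[s]$ and a *label* $\lambda(s)$:

- For kind (a), take $q_s$ and $h$ from Lemma 6(a). Set $g_s=q_se_s$ and $\lambda(s)=(\ell,\mathrm{slot},h)$.
- For kind (b), take a partner $r(s)$, which is a base size. Set $q_s=1$, $g_s=e_s+e_{r(s)}$ and $\lambda(s)=(\ell,\mathrm{pair},s+r(s))$.

By Lemma 6,

$$\lambda(s)=\lambda(s')\ \Longrightarrow\ C[s]-g_s+g_{s'}\text{ is admissible.}\tag{3}$$

**The matrix.** Let $\Phi$ have one row for each base size and one for each label in use. Write $f_r$ and $f_\lambda$ for the corresponding unit vectors. For $s\in A\cap S_\ell$, set

$$\Phi e_s=\begin{cases}f_s&\text{if $s$ is a base size,}\\ (N_\ell/q_s)\,f_{\lambda(s)}&\text{if $s$ is non-base of kind (a),}\\ f_{\lambda(s)}-f_{r(s)}&\text{if $s$ is non-base of kind (b).}\end{cases}$$

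Then $\Phi g_s=N_\ell f_{\lambda(s)}$ for slot labels, and $\Phi g_s=f_{\lambda(s)}$ for pair labels. Give every row of scale $\ell$ the weight $4^\ell$.

**Property 1.** A shallow scale has at most $B$ rows. A deep scale has at most $|H_\ell|+|R_\ell|+|Z_\ell|\le9B/\ell^3$ rows. So there are $O(B)$ rows, and

$$\log_2\prod_iw_i\le\sum_{\ell<\ell_0}2\ell B+\sum_{\ell\ge\ell_0}\frac{18B}{\ell^2}=O(B).$$

**Property 2.** For $s\in S_\ell$, the column $\Phi e_s$ uses only rows of scale $\ell$. Its 1-norm is at most $\max\{2,N_\ell\}\le2^{\ell+1}\le B$. Its weighted norm is therefore at most $2^{1-\ell}\le4s$.

**Property 3.** For non-base $s$, put $\beta_s=v_s/q_s$. This is an integer because $q_s\mid N$. The vector $\alpha=v-\sum_s\beta_sg_s$ is supported on base sizes, and

$$0=\Phi v=\sum_{r\text{ base}}\alpha_rf_r+\sum_{s\text{ non-base}}\beta_s\Phi g_s.$$

The base rows give $\alpha=0$. The row of a label $\lambda$ gives $\sum_{s:\lambda(s)=\lambda}\beta_s=0$. Hence $v$ is a sum of $\frac12\sum_s|\beta_s|\le\|v\|_1$ differences $g_{s'}-g_s$ with $\lambda(s)=\lambda(s')$. By (3), each difference equals $C'-C[s]$ for an admissible $C'$. ∎

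## 4. The local repair theorem

**Theorem 8.** *There is $L=2^{O(B)}$ with the following property. Let $D_1,\dots,D_m$ be bundles of volume at most 3. Suppose that $\sum_iD_i$ is a sum of $m$ bundles of volume at most $1+1/B$. Then there is a set $I\subseteq\{1,\dots,m\}$ with $1\in I$ and $|I|\le L$ such that $\sum_{i\in I}D_i$ is a sum of $|I|$ bundles of volume at most $1+4/B$.*

*Proof.* Define

$$d=c_1B+1,\qquad\Delta=13^d\,2^{c_1B},\qquad W=N(d+1)\Delta,\qquad U=4BW.$$

These numbers depend only on $B$ and are at most $2^{O(B)}$.

Call $I$ *good* if $1\in I$ and $\sum_{i\in I}D_i$ is a sum of $|I|$ admissible bundles. By (2), the set $\{1,\dots,m\}$ is good. Let $I$ be a good set of minimum size. By (2) again, it suffices to prove $|I|\le2^{O(B)}$.

Let $x_D$ be the number of $i\in I$ with $D_i=D$. Let $y_C$ be the multiplicity of $C$ in a decomposition witnessing that $I$ is good. Thus

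$$\sum_Dx_D\,(D,1)=\sum_Cy_C\,(C,1).\tag{4}$$

**Frequent and rare bundles.** Let $\mathcal P=\{C:y_C\ge U\}$, and let $A$ be the set of sizes occurring in $\mathcal P$. Let

$$\mathcal D=\{D:x_D\ge U\text{ and }\operatorname{supp}D\subseteq A\}.$$

We have $\sum_{C\notin\mathcal P}y_C\le\tau U$. On the right side of (4), all jobs with size outside $A$ lie in bundles outside $\mathcal P$. So there are at most $3B\tau U$ such jobs on either side. It follows that $\sum_{D\notin\mathcal D}x_D\le\tau U+3B\tau U$, and hence

$$R:=\sum_{D\notin\mathcal D}x_D+\sum_{C\notin\mathcal P}y_C\le5B\tau U.\tag{5}$$

Apply Lemma 7 to $\mathcal P$. For a bundle $F$ supported on $A$, write $\widehat F=(\Phi F,1)$. Let $X$ have the columns $\widehat D$ for $D\in\mathcal D$, and let $Y$ have the columns $\widehat C$ for $C\in\mathcal P$.

Give the last row weight 1. Every column comes from a bundle of volume at most 3, so its weighted norm is at most $4\cdot3+1=13$. By Lemma 3, all subdeterminants of $[X\ Y]$ have absolute value at most $\Delta$. We apply Lemma 4.

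**Alternative (A) is impossible.** Suppose it holds. Extend $\xi$ and $\zeta$ by zeros, and set

$$x'=x-N\xi,\qquad y'=y-N\zeta.$$

Then $\|N\xi\|_1+\|N\zeta\|_1\le W<U$. So $x'\le x$, $x'\ne x$, and $x'_D\ge1$ whenever $x_D\ge1$. Hence some proper subset $I'\subset I$ with $1\in I'$ has multiplicities $x'$.

Also, $y'_C\ge U-W\ge3BW$ for all $C\in\mathcal P$. The last row of $X\xi=Y\zeta$ gives $\sum_Cy'_C=|I'|$. By (4), the difference in job counts is

$$v:=\sum_Dx'_DD-\sum_Cy'_CC=N\Big(\sum_{C\in\mathcal P}\zeta_CC-\sum_{D\in\mathcal D}\xi_DD\Big).$$

Thus $v\in N\mathbb Z^A$, $\Phi v=0$ and $\|v\|_1\le3BW$.

By Lemma 7, $v=\sum_{j=1}^k(C'_j-C_j)$ with $k\le3BW$, $C_j\in\mathcal P$ and $C'_j$ admissible. The multiset $y'$ contains at least $3BW$ copies of each member of $\mathcal P$. So for each $j$ we can replace a separate copy of $C_j$ by $C'_j$. The result consists of $|I'|$ admissible bundles with sum $\sum_{i\in I'}D_i$. Thus $I'$ is good, which contradicts the minimality of $I$.

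**Alternative (B) bounds $|I|$.** Let $\pi$ be as in (B). By (4),

$$(z,n):=\sum_{D\in\mathcal D}x_D(D,1)-\sum_{C\in\mathcal P}y_C(C,1)=\sum_{C\notin\mathcal P}y_C(C,1)-\sum_{D\notin\mathcal D}x_D(D,1).$$

The first expression shows that $z$ is supported on $A$. The second shows that $\|z\|_1\le3BR$ and $|n|\le R$. Therefore

$$\sum_{D\in\mathcal D}x_D\le\pi^\top\Big(\sum_{D\in\mathcal D}x_D\widehat D-\sum_{C\in\mathcal P}y_C\widehat C\Big)=\pi^\top(\Phi z,n)\le d\Delta(3B^2+1)R.$$

So $|I|\le R+d\Delta(3B^2+1)R$. By (1) and (5), this is $2^{O(B)}$. ∎

## 5. Proof of Theorem 1

The reduction to a local repair, including the greedy treatment of small jobs, follows [9].

Suppose a job of size $p$ arrives, and let OPT be the new optimum. Since the optimum never decreases, all current loads are at most $(1+\varepsilon)\mathrm{OPT}$. Use the approximation scheme of [7] to compute $T$ with

$$\mathrm{OPT}\le T\le(1+1/B)\mathrm{OPT}.$$

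Scale all sizes so that $T=1$. Call a job *small* if its size is at most $1/B$, and *large* otherwise.

A least loaded machine has load at most OPT. Placing a small job on it gives load at most $\mathrm{OPT}+T/B\le(1+\varepsilon)\mathrm{OPT}$. If the new job is small, we do this and move nothing else.

If the new job is large, place it tentatively on machine 1. Let $D_i$ be the bundle of rounded large jobs on machine $i$. Then

$$\operatorname{vol}(D_i)\le(1+1/B)(2+\varepsilon)\le3.$$

Rounding the large jobs of an optimal schedule expresses $\sum_iD_i$ as a sum of $m$ bundles of volume at most $1+1/B$. So Theorem 8 provides a set $I$ of at most $L$ machines that includes machine 1.

Empty the machines in $I$ and put their large jobs back according to Theorem 8. Their loads are now at most

$$(1+4/B)T\le(1+6/B)\mathrm{OPT}\le(1+\varepsilon)\mathrm{OPT}.$$

Then insert the removed small jobs one at a time, each on a machine that is least loaded among all $m$ machines. The makespan stays at most $(1+\varepsilon)\mathrm{OPT}$.

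Only jobs from machines in $I$ have moved. Since $p>T/B$, their total size is at most $2LT\le2LBp$. The migration factor is therefore at most $2LB=2^{O(1/\varepsilon)}$.

To find $I$, enumerate all pairs of multisets of at most $L$ bundles of volume at most 3. Check each pair against the numbers of machines of each type. The number of pairs depends only on $\varepsilon$. ∎

## 6. Proof of Theorem 2

This section is independent of Sections 3–5 and reuses some letters. Put $\delta=1/B$. Round every job up to a power of $1+\delta$ and work with the rounded instance. This loses a factor of at most $1+\delta$ in the competitive ratio and in the migration factor.

### 6.1 Phases and small jobs

Let $T$ be a power of $1+\delta$. Call a job *large* if its size exceeds $\delta T$, and *small* otherwise. There are $d=O(B\log B)$ sizes in $(\delta T,T]$, which we call *types*. Let $\mathcal F\subseteq\mathbb Z_{\ge0}^d$ be the set of count vectors that can be packed on $m$ machines of capacity $T$. This set is closed under decreasing coordinates.

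Call $T$ *valid* if it is at least the largest job size, it is at least the average load, and the count vector of the large jobs lies in $\mathcal F$. After each arrival, the algorithm uses the least valid $T$.

Every power $T\ge\mathrm{OPT}$ is valid, so the algorithm has $T\le(1+\delta)\mathrm{OPT}$. An invalid value stays invalid, so $T$ never decreases. A *phase* is a maximal period during which $T$ is constant.

We maintain two invariants on every machine:

- its large jobs have total size at most $T$;
- its total load is at most $(1+\delta)T$.

These give competitive ratio $(1+\delta)^3\le1+\varepsilon$.

At each arrival we first arrange the large jobs, as described in Section 6.3. From every machine whose load now exceeds $(1+\delta)T$, we remove small jobs until it no longer does. We then place the removed jobs, and the new job if it is small, one at a time on least loaded machines. This restores the second invariant.

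A machine loses small jobs only if it has just received large jobs, say of total size $z>\delta T$. It then loses at most $z+\delta T\le2z$. So the total migration is at most three times the migration of large jobs, plus twice the total arrived size. It suffices to bound the migration of large jobs.

### 6.2 Two consequences of proximity

We use Theorems 1 and 5 of Cook, Gerards, Schrijver and Tardos [4], with zero objective. Let $G$ be an integer matrix with $\kappa$ columns whose subdeterminants have absolute value at most $\Delta_0$. Suppose that $Gx\le g$ and $Gx\le g'$ both have integer solutions. Then:

- Every real solution of $Gx\le g$ is within $\ell_\infty$-distance $\kappa\Delta_0$ of an integer solution.
- Every integer solution of $Gx\le g$ is within $\ell_\infty$-distance $\kappa\Delta_0(\|g-g'\|_\infty+2)$ of an integer solution of $Gx\le g'$.

Consider the configurations $C\in\mathbb Z^d_{\ge0}$ that fit on one machine of capacity $T$. There are $\kappa\le(B+1)^d$ of them. The columns $(C,1)$ have 1-norm at most $B+1$, so by Lemma 3 their subdeterminants are at most $\Delta_0=(B+1)^{d+1}$ in absolute value. Repeating rows, negating rows and appending unit rows preserve this bound. Put

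$$E=3B\kappa^2\Delta_0,\qquad\text{so that}\qquad\log E=O(B\log^2B).$$

**Lemma 9.** *Let $c\in\mathcal F$.*

*(i) If $c+e_i\in\mathcal F$, then any packing of $c$ can be turned into a packing of $c+e_i$ by repacking at most $E$ machines.*

*(ii) Let $r,a\in\mathbb Z_{\ge0}^d$. If $c+r_ie_i\in\mathcal F$ and $a_i\le\max\{0,\,r_i/d-E\}$ for every $i$, then $c+a\in\mathcal F$.*

*Proof.* A packing of $c$ corresponds to an integer solution of

$$\sum_Cx_CC=c,\qquad\sum_Cx_C=m,\qquad x\ge0.$$

For (i), the second result of [4] gives a solution $x'$ for $c+e_i$ with $\|x-x'\|_1\le3\kappa^2\Delta_0\le E$. Keep $\min\{x_C,x'_C\}$ machines of each configuration $C$ unchanged, and repack the rest.

For (ii), average solutions for the $d$ vectors $c+r_ie_i$. The average $\bar x$ satisfies $\sum_C\bar x_CC=c+r/d$. In particular, it solves the system

$$\sum_Cx_CC\ge c,\qquad\sum_Cx_C=m,\qquad x\ge0,$$

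which also has an integer solution. By the first result of [4], it has an integer solution $x$ with $\|x-\bar x\|_\infty\le\kappa\Delta_0$. Coordinate $i$ of $\sum_Cx_CC$ is at least $c_i$, and also at least $c_i+r_i/d-B\kappa^2\Delta_0$. So this vector dominates $c+a$. ∎

### 6.3 Epochs and rounds

While there are no large jobs, there is nothing to arrange. Otherwise, let $n$ be the least power of two such that the large jobs have total size at most $V:=n\delta T$. There are then at most $n$ large jobs. An *epoch* is a maximal period during which both $T$ and $n$ are constant.

**Lemma 10.** *During an epoch, the large jobs can be kept packed with capacity $T$ using total migration $O(d^2\log E)\cdot V$.*

*Proof.* Let $c$ always denote the current count vector of the large jobs, including the job that has just arrived. Throughout the epoch, $c\in\mathcal F$ and $c\le n\mathbf 1$.

We divide the epoch into *rounds*. A round begins by repacking all large jobs together with some dummy jobs, which reserve space for later arrivals. Dummies count towards the capacity $T$ in this packing, but not towards the real loads. The repacking costs at most $V$. Each round has a condition, and an arrival that violates it starts the next round.

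**Case 1: $n<4Bd^2E^2$.** Let

$$Q=\{z\in\mathcal F:c\le z\le n\mathbf 1\}.$$

This set only shrinks during the epoch, and it always contains $c$. We choose a central point of $Q$, as in algorithms for chasing nested convex bodies [1]. Specifically, at the start of a round choose $z\in Q$ such that

$$|\{z'\in Q:z'_i\le z_i\}|\ge|Q|/d\qquad\text{for every }i.\tag{6}$$

Such a point exists. For a fixed $i$, if some points violate (6), consider one with the largest $i$-th coordinate. The set on the left side of (6) for this point contains all violating points, so there are fewer than $|Q|/d$ of them. Summing over $i$ leaves at least one point that satisfies (6).

Pack $z$, using $z-c$ as dummies. The round lasts while $c\le z$. Each large job that arrives during the round replaces a dummy, so no large job moves.

When the condition fails, we have $c_i>z_i$ for some $i$. By (6), $|Q|$ is then at most $1-1/d$ times its value at the start of the round. Initially $|Q|\le(n+1)^d$. So the number of rounds is at most $1+d^2\ln(n+1)=O(d^2\log E)$.

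**Case 2: $n\ge4Bd^2E^2$.** Put $\rho=n/(BdE)$, so that $\rho\ge4dE$. Define

$$r_i(c)=\max\{r\in\mathbb Z_{\ge0}:c+re_i\in\mathcal F,\ c_i+r\le n\}.$$

This number never increases during the epoch, and it drops by one when a job of type $i$ arrives.

Let $r_i^0$ be its value at the start of the round. Call type $i$ *open* in this round if $r_i^0\ge\rho$, and *closed* otherwise. Set $a_i=\lfloor r_i^0/(4d)\rfloor$ for open types and $a_i=0$ for closed types. For open types, $a_i\ge r_i^0/(8d)$. The round lasts while

$$r_i(c)\ge r_i^0-a_i\qquad\text{for every open }i.\tag{7}$$

While (7) holds, every open type satisfies

$$\frac{r_i(c)}d-E\ge\frac{r_i^0}{2d}-\frac{r_i^0}{4d}\ge a_i.$$

By Lemma 9(ii), we therefore have $c+a\in\mathcal F$ at all times during the round.

Start the round by packing $c+a$, using $a$ as dummies. Handle each later large arrival that preserves (7) as follows.

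- If its type $i$ is open, it replaces a dummy. By (7) there are at most $a_i$ such arrivals in the round, so a dummy is available.
- If its type is closed, insert it using Lemma 9(i), at cost at most $ET$. The lemma applies because the real jobs and the remaining dummies together have count vector at most $c+a$.

A closed type stays closed for the rest of the epoch, and fewer than $\rho$ further jobs of that type arrive. So all insertions of closed types together cost at most $d\rho ET=nT/B=V$.

When (7) fails for an open type $i$, the value $r_i$ is below $(1-1/(8d))\,r_i^0$. Since $\rho\le r_i^0\le n$ for open types, this happens at most $1+8d\ln(n/\rho)$ times for each $i$. As $n/\rho=BdE$, the number of rounds is $O(d^2\log E)$. ∎

### 6.4 Summation

Within a phase, $V$ at least doubles from one epoch to the next. Its last value is at most twice the total size of the large jobs at the end of the phase. By Lemma 10, the migration of large jobs in the phase is $O(d^2\log E)$ times that total size.

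A job of size $p$ is present and large only when $p\le T<p/\delta$, which holds in at most $d$ phases. Summing over the phases of any prefix of the input gives amortized migration factor

$$O(d^3\log E)=O(B^4\log^5B)=O(\varepsilon^{-4}\log^5(1/\varepsilon)).$$

For fixed $\varepsilon$, the set $\mathcal F$ has at most $(Bm+1)^d$ elements, and both $\mathcal F$ and the required packings can be found by enumerating configuration multiplicities. So each step takes polynomial time. ∎

## References

[1] C. J. Argue, S. Bubeck, M. B. Cohen, A. Gupta, Y. T. Lee. A nearly-linear bound for chasing nested convex bodies. SODA 2019.

[2] S. Berndt, H. Brinkop, K. Jansen, M. Mnich, T. Stamm. New support size bounds for integer programming, applied to makespan minimization on uniformly related machines. arXiv, May 2023.

[3] S. Berndt, M. A. Deppert, K. Jansen, L. Rohwedder. Load balancing: the long road from theory to practice. ALENEX 2022; arXiv:2107.13638.

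[4] W. Cook, A. M. H. Gerards, A. Schrijver, É. Tardos. Sensitivity theorems in integer linear programming. *Mathematical Programming* 34 (1986).

[5] M. A. Deppert, D. Fischer, C. Mathwieser. An exponential lower bound on the migration factor for online makespan scheduling. arXiv:2612.11324, 2026.

[6] W. Gálvez, J. A. Soto, J. Verschae. Symmetry exploitation for online machine covering with bounded migration. arXiv:1612.01829.

[7] D. S. Hochbaum, D. B. Shmoys. Using dual approximation algorithms for scheduling problems: theoretical and practical results. *Journal of the ACM* 34 (1987).

[8] V. Rödl, A. Ruciński, E. Szemerédi. A Dirac-type theorem for 3-uniform hypergraphs. *Combinatorics, Probability and Computing* 15 (2006).

[9] P. Sanders, N. Sivadasan, M. Skutella. Online scheduling with bounded migration. ICALP 2004; *Mathematics of Operations Research* 34 (2009).

[10] M. Skutella, J. Verschae. Robust polynomial-time approximation schemes for parallel machine scheduling with job arrivals and departures. *Mathematics of Operations Research* 41 (2016).
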